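\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finding Hamiltonian paths in tournaments in constant depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A {\em tournament} is a digraph with exactly one edge between any two vertices. Every tournament has a Hamiltonian path, and every strongly connected tournament with at least three vertices has a Hamiltonian cycle. The fastest known parallel algorithms for finding them give unbounded fan-in circuits of depth $O(\log n)$ and algorithms that use space $O(\log^2 n)$.

We prove that both objects can be found by uniform threshold circuits of polynomial size and {\em constant} depth. In particular, they can be found in deterministic logarithmic space. The result is best possible, as both problems are complete for $\TC$ under constant-depth reductions.
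\end{abstract}

\section{Introduction}

Paths and cycles in this paper are directed and do not repeat vertices. A {\em tournament} is a digraph with exactly one edge between any two distinct vertices. It is {\em strong} if each vertex can be reached from every other vertex. R\'edei \cite{redei} proved that every tournament has a Hamiltonian path, and Camion \cite{camion} proved that every strong tournament with at least three vertices has a Hamiltonian cycle. We determine the complexity of finding such a path or cycle. For background on paths and cycles in tournaments see \cite{BG}.

The input is an adjacency matrix, and a path or a cycle is output as the ordered list of its vertices. We say that a search problem is in $\TC$ if it is solved by a logspace-uniform family of circuits of constant depth and polynomial size, with negations and unbounded fan-in threshold gates. Recall that
$$
\TC \subseteq \mathsf{NC}^1 \subseteq \mathsf{L} \subseteq \mathsf{NL} \subseteq \mathsf{AC}^1 \subseteq \mathsf{DSPACE}(\log^2 n)\;.
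$$

Finding the Hamiltonian path of a transitive tournament is the same as sorting. This is in $\TC$, since the position of a vertex is determined by its in-degree. For general tournaments, Soroker \cite{soroker} showed that the problem is in $\mathsf{NC}$. Bar-Noy and Naor \cite{BN} adapted parallel sorting algorithms to solve it in time $O(\log n)$ on a CRCW PRAM, which places it in $\mathsf{AC}^1$. The space complexity of path problems in tournaments was studied by Nickelsen and Tantau \cite{NT}. They showed that reachability is first-order definable, that some path between two given vertices can be constructed in logarithmic space, and that deciding whether there is such a path of at most a given length is $\mathsf{NL}$-complete. As far as we know, the corresponding question for Hamiltonian paths has remained open: no algorithm using logarithmic space was known, and $\mathsf{AC}^1$ was the best upper bound. Our first result shows that the general problem is no harder than sorting.

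\begin{theorem}\label{t:path}
Finding a Hamiltonian path in a tournament is in $\TC$.
\end{theorem}

Hamiltonian cycles have a similar history. The first $\mathsf{NC}$ algorithm is again due to Soroker \cite{soroker}. Bampis, El Haddad, Manoussakis and Santha \cite{BEMS} reduced the problem to that of finding a Hamiltonian path, and obtained parallel time $O(\log n)$. We give a reduction of constant depth. Along the way we improve the logarithmic space bound of \cite{NT} for finding a path between two vertices.

\begin{theorem}\label{t:cycle}
Finding a Hamiltonian cycle in a strong tournament with at least three vertices is in $\TC$. So is finding a path from one given vertex of a tournament to another, whenever such a path exists.
\end{theorem}

It is easy to reduce the majority function to either of the two Hamiltonian problems (see Proposition \ref{p:hard}), so both are complete for $\TC$ under constant-depth reductions. Every function in $\mathsf{NC}^1$ has polynomial size AND/OR/NOT circuits of unbounded fan-in and depth $O(\log n/\log\log n)$ \cite{CSV}, and majority requires depth $\Omega(\log n/\log\log n)$ in this model \cite{hastad}. We therefore obtain the following.

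\begin{corollary}\label{c:main}
A Hamiltonian path of a tournament, and a Hamiltonian cycle of a strong tournament with at least three vertices, can be found deterministically in space $O(\log n)$. For each of these problems, the optimal depth of polynomial size AND/OR/NOT circuits of unbounded fan-in is $\Theta(\log n/\log\log n)$.
\end{corollary}

We make no attempt to optimize the size of our circuits. It is a polynomial of large degree, whereas the algorithms of \cite{BEMS,BN} use few processors.

The proof of Theorem \ref{t:path} starts by sorting the vertices by in-degree. If $x$ precedes $y$, then there is a path of length at most two from $x$ to $y$, so we immediately get a spanning walk. The difficulty is that many of these short paths may be forced through the same few middle vertices. However, middle vertices that are useful in distant parts of the order supply edges going far backward. Such edges allow us to traverse the order many times, with longer strides, and a long stride has many middle vertices to choose from. We find the appropriate stride at all positions simultaneously, and deduce that suitably sparse families of paths can be linked into a single path. The proof is completed by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

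Section 2 collects some constant-depth subroutines. Section 3 describes two partitions of a tournament, and Section 4 uses them to link paths. Theorems \ref{t:path} and \ref{t:cycle} are proved in Sections 5 and 6. We write $x \to y$, and say that $x$ {\em beats} $y$, if there is an edge from $x$ to $y$. The out-neighborhood and in-neighborhood of $x$ are $N^+(x)$ and $N^-(x)$, and their sizes are $d^+(x)$ and $d^-(x)$. We put $I(x,y)=N^+(x) \cap N^-(y)$. The {\em ends} of a path are its first and last vertices. Logarithms are in base $2$.

\section{Constant-depth tools}

From now on, to {\em compute} means to compute by logspace-uniform threshold circuits of constant depth and size $n^{O(1)}$, where $n$ is the order of the input tournament. Such circuits can count and sort \cite{CSV}, and hence can concatenate lists. They can perform polynomially many computations in parallel, and a constant number in sequence. In particular, they can test polynomially many candidates and select the first successful one, and all arbitrary choices below are made in this way. Any function of $O(\log n)$ bits that can be evaluated in space $O(\log n)$ may be built into the circuit as a table.

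In Sections 2--5 we assume that $n$ is a sufficiently large power of two. This loses nothing, since we can add a transitive set of new vertices, each beaten by all the old ones, and then delete it from the end of the Hamiltonian path. The same padding lets us apply Theorem \ref{t:path} to sub-tournaments. Put
$$
\lambda = 2^{\lceil \sqrt{\log n}\, \rceil}\;.
$$
Every fixed positive power of $\lambda$ grows faster than any power of $\log n$ and is $n^{o(1)}$.

Our first tool is the usual pivot construction of a Hamiltonian path. The tree that it produces is a spanning shortcut tree in the terminology of Yuster \cite{yuster}.

\begin{lemma}\label{l:small}
For every constant $c$, we can compute a Hamiltonian path of any given sub-tournament with at most $\lambda^c$ vertices.
\end{lemma}
\begin{proof}
For a nonempty vertex set $Y$, let $p(Y)$ be the first vertex that maximizes the smaller of its in-degree and out-degree within $Y$, and let $d$ be this maximum. In any tournament at most $2d+1$ vertices have out-degree at most $d$, and the same holds for in-degrees. So $|Y| \le 4d+2$, and both neighborhoods of $p(Y)$ in $Y$ have size at most $3|Y|/4$.

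Let $X$ be the given vertex set. Consider the binary tree with root $p(X)$ whose left and right subtrees are defined recursively on the in-neighbors and out-neighbors of the root. Its height is $O(\log \lambda)$ and its in-order traversal is a Hamiltonian path of $X$. A sequence $p_0,\ldots,p_h$ of distinct vertices is the branch from the root to $p_h$ if and only if $p_i=p(X_i)$ for all $i \le h$, where $X_i$ consists of the vertices of $X \setminus \{p_0,\ldots,p_{i-1}\}$ that have the same out-neighbors among $p_0,\ldots,p_{i-1}$ as $p_h$. These conditions can be tested in parallel, and there are only $2^{O(\log^2 \lambda)}=n^{O(1)}$ sequences to test. We thus find all branches. They determine the in-order comparison of any two vertices, and it remains to sort.
\end{proof}

It is well known that two paths in a tournament can be merged. We need to do so in constant depth.

\begin{lemma}\label{l:merge}
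Given two vertex-disjoint paths, we can compute a path on the union of their vertex sets.
\end{lemma}
\begin{proof}
Let the paths be $p_1 \cdots p_k$ and $q_1 \cdots q_l$. Let $f(j)$ be the least $i$ with $q_j \to p_i$, or $k+1$ if there is none. The function $g(j)=\min_{j' \ge j} f(j')$ is nondecreasing, so the vertices $q_j$ with $g(j)=i$ form a subpath. If it is nonempty, place it just before $p_i$, or at the end if $i=k+1$. Its first vertex has $f \ge i$, so it is beaten by $p_{i-1}$ if $i>1$. Its last vertex has $f=i$, so it beats $p_i$ if $i \le k$.
\end{proof}

The next two lemmas are standard applications of small sample spaces. The first uses almost $k$-wise independence for load balancing, as in \cite{CRSW}.

\begin{lemma}\label{l:split}
Let $K \le \lambda^{O(1)}$ be a power of two, let $\mathcal{F}$ be a given family of $n^{O(1)}$ subsets of $[n]$, and let $M$ be a given, possibly empty, matching on $[n]$. We can compute a coloring of $[n]$ with $K$ colors such that the two ends of each edge of $M$ have the same color, and every $S \in \mathcal{F}$ with $|S| \ge K\lambda^{1/4}$ has between $|S|/(2K)$ and $2|S|/K$ elements of each color.
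\end{lemma}
\begin{proof}
We color the {\em units}, namely the edges of $M$ and the points not covered by $M$. By \cite{NN,AGHP}, one can generate $N$ bits, any $b$ of which are within statistical distance $\delta$ of uniform, from a seed of length $O(b+\log(1/\delta)+\log N)$, in space linear in this quantity. Let $k=2\lceil c\sqrt{\log n}\,\rceil$ for a large constant $c$, and take $N=n\log K$, $b=k\log K$ and $\delta=(2K\lambda)^{-k}$. The seed has length $O(\log n)$. So we obtain polynomially many colorings, among which the colors of any $k$ units are within distance $\delta$ of uniform.

Fix $S$ and a color. Let $Y$ be the number of elements of $S$ having that color, and let $\nu=|S|/K \ge \lambda^{1/4}$. Then $Y-\nu=\sum_u Y_u$ with $Y_u=w_u(\xi_u-1/K)$, where $w_u \le 2$ is the number of elements of $S$ in the unit $u$ and $\xi_u$ indicates that $u$ has the color. For $a \ge 2$ we have $\sum_u \mathbb{E}|Y_u|^a \le 2^a\nu$. Expand $(Y-\nu)^k$, and group the terms by the partition of the $k$ factors according to their units. Under full independence only partitions without singleton parts contribute, so the expectation is at most $k^k2^k\nu^{k/2}$. Passing to our sample space adds at most $2\delta|S|^k$. By Markov's inequality,
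$$
\Pr\left[|Y-\nu|>\nu/2\right] \le \left(\frac{4k}{\sqrt{\nu}}\right)^k+2\delta(2K)^k \le \lambda^{-k/9} \le n^{-2c/9}\;.
$$
For large $c$ the union bound shows that one of the colorings is as required. We test them all.
\end{proof}

Identify $[n]$ with the field of order $n$, and call a pair $z=(\alpha,\beta)$ of field elements a {\em seed}. Given nonempty sets $S_i \subseteq [n]$ indexed by distinct $i \in [n]$, the element that $i$ {\em picks with $z$} is the element of $S_i$ whose rank is congruent modulo $|S_i|$ to the integer representing $\alpha i+\beta$. For a random seed the picks are pairwise independent, and $i$ picks any given element with probability at most $2/|S_i|$. We repeat such trials along an expander walk, following Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.

\begin{lemma}\label{l:trials}
Let $N \le n^{O(1)}$ and let $\log N+2 \le \theta \le O(\log n)$. Suppose that for each $i \in [N]$ and $\tau \in [\theta]$ we are given a set $\Omega_{i,\tau}$ containing at most a quarter of the seeds. We can compute seeds $z_1,\ldots,z_\theta$ such that for each $i$ there is a $\tau$ with $z_\tau \notin \Omega_{i,\tau}$.
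\end{lemma}
\begin{proof}
A fixed power of the Margulis--Gabber--Galil graph is an explicit regular graph of constant degree on the $n^2$ seeds, whose transition matrix $W$ is within $1/4$ in operator norm of the averaging matrix (see \cite{HLW}). If $\Pi_\tau$ is the coordinate projection onto $\Omega_{i,\tau}$, then $\|\Pi_{\tau+1}W\Pi_\tau\| \le 1/4+1/4$. Hence a random walk $z_1,\ldots,z_\theta$ with a uniform start fails for a given $i$ with probability at most $2^{1-\theta}<1/N$. There are $n^{O(1)}$ walks, and we test them all.
\end{proof}

The {\em load} of a list $S_1,\ldots,S_N$ of nonempty subsets of $[n]$ is
$$
\max_{v \in [n]} \sum_{i \,:\, v \in S_i} \frac{1}{|S_i|}\;.
$$

\begin{lemma}\label{l:sdr}
Given a list of load at most $\lambda^{-1/2}$, we can compute distinct representatives of its sets.
\end{lemma}
\begin{proof}
The hypothesis implies that $N \le n$ and $|S_i| \ge \lambda^{1/2}$. Let $\theta=O(\log n)$ be a power of two with $\theta \ge \log n+2$. By Lemma \ref{l:split}, color $[n]$ with $\theta$ colors so that each $S_i$ has at least $|S_i|/(2\theta)$ elements of each color. In trial $\tau$, each $i$ picks one of the elements of color $\tau$ in $S_i$, and succeeds if no other index picks the same element. For a random seed, $i$ fails with probability at most $4\theta\lambda^{-1/2} \le 1/4$. Lemma \ref{l:trials} gives seeds with which every $i$ succeeds in some trial, and we represent $S_i$ by its first successful pick. Picks from different trials have different colors, so the representatives are distinct.
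\end{proof}

\section{Blocks and cells}

Relabel the vertex set of the input tournament as $V=[n]$ so that $d^-(1) \le \cdots \le d^-(n)$. We think of small labels as lying to the left. An edge $y \to x$ with $x<y$ is {\em backward}. Let $\Delta(x,y)=|I(x,y)|+|I(y,x)|$. The first part of the following lemma is Landau's argument \cite{landau} for the existence of kings.

\begin{lemma}\label{l:order}
If $y \to x$ is a backward edge, then $|I(x,y)|>\Delta(x,y)/2$. For every vertex $x$ and every $r \ge 0$, at most $4r+3$ vertices $z$ satisfy $\Delta(x,z) \le r$.
\end{lemma}
\begin{proof}
For a backward edge, $0 \le d^-(y)-d^-(x)=|I(x,y)|-|I(y,x)|-1$, which gives the first claim. Let $A$ be the set of in-neighbors $z$ of $x$ with $\Delta(x,z) \le r$. The out-neighbors in $A$ of any $z \in A$ belong to $I(z,x)$. So all out-degrees within $A$ are at most $r$, and $|A| \le 2r+1$. The out-neighbors of $x$ are counted symmetrically, and we add one for $x$ itself.
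\end{proof}

Let $X$ be an interval of integers, not necessarily contained in $V$. A backward edge {\em jumps over} $X$ if it starts to the right of $X$ and ends to the left of $X$. A {\em $k$-hub} of $X$ is a vertex incident with at least $k$ edges that jump over $X$. We first find one matching that detects all intervals with many hubs.

\begin{lemma}\label{l:matching}
We can compute a matching $M$ of backward edges with the following property. If $k \ge \lambda$ is a power of two and an interval $X$ has at least $2k$ $k$-hubs, then at least $k/\lambda$ edges of $M$ jump over $X$.
\end{lemma}
\begin{proof}
For each such pair $(X,k)$, choose a set $H(X,k)$ consisting of $k$ of its $k$-hubs, all on the same side of $X$. For each $k$ and each vertex $w$ with at least $k$ out-neighbors to its left, let $S^+(w,k)$ consist of its $k$ leftmost out-neighbors. Similarly, if $w$ has at least $k$ in-neighbors to its right, let $S^-(w,k)$ consist of its $k$ rightmost in-neighbors. Apply Lemma \ref{l:split} to all these sets with $K=O(\log^2 n)$ colors. For each $k$ and each of the two sides we perform $\theta=4\log n$ trials, and we reserve two separate colors for each trial.

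We describe a trial for the right side, the other case being symmetric. Every vertex $w$ of the first color for which $S^+(w,k)$ is defined picks a vertex of the second color from $S^+(w,k)$. For each picked vertex $u$, keep only the edge to $u$ from the rightmost vertex that picked it. The kept edges form a matching. Since different trials use different colors, the union $M$ over all trials is also a matching.

Suppose that $H(X,k)$ lies to the right of $X$. It has at least $k/(2K) \ge 2k/\lambda$ vertices of the first color. Fix $2k/\lambda$ of them. For a random seed, each of these makes the same pick as another of them with probability at most $(2k/\lambda)(4K/k) \le 1/8$. By Markov's inequality, with probability at least $3/4$ they pick at least $k/\lambda$ distinct vertices. All these vertices lie to the left of $X$, and the kept edge into each of them starts to the right of $X$. There are $O(n^2\log n)$ pairs $(X,k)$, so Lemma \ref{l:trials} provides seeds with which this happens for every pair in at least one trial.
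\end{proof}

Fix this matching $M$, and put
$$
\sigma=\lambda^{100}\;.
$$
A {\em dyadic} interval is a subset of $V$ of the form $\{a2^e+1,\ldots,(a+1)2^e\}$. For a dyadic interval $J$, let $J^*$ be obtained by adding $2|J|$ integers on each side. Call $J$ {\em heavy} if $|J| \ge \sigma$ and at least $|J|/\lambda^2$ edges of $M$ jump over $J^*$. The {\em blocks} are the maximal members of the family of dyadic intervals that are heavy or have length $\sigma$. They partition $V$, and we denote them by $B_1,\ldots,B_m$ from left to right. A block is {\em even} if its index is even.

As $V$ is not heavy and $n>\sigma$, we have $m \ge 2$, and each block $B_t$ has a dyadic parent $J$ that is not heavy. Put $\widehat{B}_t=J^*$. This interval has length $10|B_t|$ and extends between $4|B_t|$ and $5|B_t|$ positions beyond $B_t$ on each side. Let $H_t$ be the set of $(2|B_t|/\lambda)$-hubs of $\widehat{B}_t$.

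\begin{lemma}\label{l:blocks}
The blocks have the following properties.
\begin{enumerate}
\item The sizes of adjacent blocks differ by a factor of at most two.
\item If $|B_t|>\sigma$, then at least $|B_t|/\lambda^2$ edges of $M$ jump over $B_t^*$. Each of them goes from a block $B_r$ with $r \ge t+2$ to a block $B_l$ with $l \le t-2$.
\item Fewer than $2|B_t|/\lambda^2$ edges of $M$ jump over $\widehat{B}_t$, and $|H_t|<4|B_t|/\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $B$ and $B'$ are adjacent blocks with $|B| \ge 4|B'|$. Then $B$ is heavy. The parent $J$ of $B'$ is adjacent to $B$ and has length at most $|B|/2$, so $J^* \subseteq B^*$. Thus $J$ is heavy, a contradiction. For the second property, a block of size greater than $\sigma$ is heavy, and $B_t^*$ contains the blocks adjacent to $B_t$. The third property holds because the parent of $B_t$ is not heavy, where for $H_t$ we use Lemma \ref{l:matching} with $k=2|B_t|/\lambda$.
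\end{proof}

Our second partition records how far a vertex has to look in order to see many in-neighbors on its left and many out-neighbors on its right. Let $w \in B_t$. Define $t^-(w)$ to be the largest even $i<t$ such that at least half of $B_i$ beats $w$, or $0$ if there is no such block. Define $t^+(w)$ to be the smallest even $i>t$ such that $w$ beats at least half of $B_i$, or $m+1$ if there is no such block. Put
$$
h(w)=\max\{t-t^-(w)\,,\,t^+(w)-t\}\;.
$$
The vertices $w \in B_t$ with $h(w)<8$ form the {\em short cell} of $B_t$. Any other $w \in B_t$ has {\em left} type if $h(w)=t-t^-(w)$, and {\em right} type otherwise. We partition these remaining vertices into {\em left cells} and {\em right cells}: two of them belong to the same cell if they have the same type, the same value $e=\lfloor \log h(w) \rfloor$, and the same value $\lfloor t/2^{e-1} \rfloor$.

\begin{lemma}\label{l:cells}
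The cells have the following properties.
\begin{enumerate}
\item Let $a \in B_t$ and $b \in B_{t'}$ lie in the same left cell, and let $i$ be the even one of the numbers $\min\{t,t'\}-2$ and $\min\{t,t'\}-3$. Then $B_i$ exists, and each of $a,b$ beats more than half of every even block from $B_i$ up to, but excluding, its own block. The symmetric statement, with the order and all edges reversed, holds for right cells.
\item For each $i$, the vertices $w$ with $t^-(w) \le i \le t^+(w)$ lie in $O(\log n)$ cells.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement $|t-t'|<2^{e-1}$ and $e \ge 3$. Hence $0 \le t^-(a) \le t-2^e \le \min\{t,t'\}-5$, and the same bound holds for $t^-(b)$. The claim now follows from the definition of $t^-$. In the second statement, such a vertex $w \in B_t$ has $|t-i| \le h(w)$. This leaves $O(1)$ short cells, and $O(1)$ other cells for each $e$.
\end{proof}

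For a vertex $w$ in a cell $C$, let $\mu(w)$ be the largest $k \ge 0$ such that $w$ has $k$ in-neighbors $a \in C$ for each of which the set
$$
A(w,a)=N^+(w) \cap N^+(a) \cap C
$$
has at least $k$ elements. Let $A(w)$ be a set of $\mu(w)$ in-neighbors witnessing this. The next lemma rests on counting transitive triples by their middle vertices, as in \cite[Lemma 3.1]{yuster}.

\begin{lemma}\label{l:mu}
For every integer $k \ge 0$, each cell has at most $8k+3$ vertices $w$ with $\mu(w) \le k$.
\end{lemma}
\begin{proof}
Let $X$ be the set of these vertices, and assume that $q=|X| \ge 2$. We work in the sub-tournament on $X$. By convexity it has $\sum_{w}\binom{d^+(w)}{2} \ge q(q-1)(q-3)/8$ transitive triples. For each $w \in X$, at most $k$ in-neighbors of $w$ have more than $k$ common out-neighbors with $w$. So $w$ is the middle vertex of at most $kd^+(w)+kd^-(w)=k(q-1)$ of the triples. It follows that $(q-3)/8 \le k$.
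\end{proof}

Finally, we set aside sixteen sparse, evenly spread sets of vertices. Let $\mathcal{F}$ consist of the following sets, over all choices of vertices $w,x,y$, cells $C$, and indices $t \le m$ and $k \le 2n$:
\begin{itemize}
\item all intervals in $V$, and their intersections with $N^+(w)$ and with $N^-(w)$;
\item for each interval, the set of initial vertices of the edges of $M$ that jump over it;
\item the sets $H_t$ and $I(x,y) \setminus H_t$, and the sets $\{z \in B_t : \min\{\Delta(x,z),\Delta(y,z)\}>|B_t|/20\}$;
\item the sets $N^+(w) \cap C$, $N^-(w) \cap C$, $\{z \in C : \mu(z)<k\}$, $A(w)$, and $A(w,a)$ for $a \in A(w)$.
\end{itemize}
The blocks, the cells and this polynomial size family can all be computed directly from their definitions. Apply Lemma \ref{l:split} to $\mathcal{F}$ and $M$ with $K=\lambda^{48}$. Let $E_1,\ldots,E_{16}$ be disjoint sets such that $E_j$ is the union of $\lambda^{3(j-1)}$ color classes. Write
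$$
\eps_j=\lambda^{3(j-17)}\;, \qquad E_{\le j}=E_1 \cup \cdots \cup E_j\;.
$$
Thus $\eps_{j+1}=\lambda^3\eps_j$, and an edge of $M$ with one end in $E_j$ has both ends in $E_j$. For all $S \in \mathcal{F}$ and all $j$ we have
\begin{align}
|S \cap E_j| & \ge \eps_j|S|/2 \qquad \textrm{if } |S| \ge \lambda^{49}\;, \label{e:lower}\\
|S \cap E_{\le j}| & \le 4\eps_j\max\{|S|,\sigma\}\;. \label{e:upper}
\end{align}
For $|S|<\lambda^{49}$ the second inequality holds because $\eps_1\sigma=\lambda^{52}$. Every set to which we apply (\ref{e:lower}) will have size at least $\sigma/\lambda^2$.

\section{Linking paths}

We first join paths that are given in an order in which every connection goes from left to right.

\begin{lemma}\label{l:connect}
Let $j \le 14$. Let $Q_1,\ldots,Q_p$ be vertex-disjoint paths that avoid $E_{j+1} \cup E_{j+2}$ and have their ends in $E_{\le j}$. For $i<p$, suppose that $Q_i$ ends in $B_{l_i}$ and $Q_{i+1}$ starts in $B_{r_i}$, where $r_i \ge l_i+2$. Suppose also that each $t$ belongs to at most $\lambda\eps_j|B_t|$ of the intervals $[l_i,r_i]$. Then we can compute a path that consists of $Q_1,\ldots,Q_p$, in this order, with vertices of $E_{j+1} \cup E_{j+2}$ between them.
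\end{lemma}
\begin{proof}
Let $z_{i,l_i}$ be the last vertex of $Q_i$ and let $z_{i,r_i}$ be the first vertex of $Q_{i+1}$. We choose distinct vertices $z_{i,t} \in B_t \cap E_{j+1}$ for $l_i<t<r_i$ in two rounds, first for all even $t$ and then for all odd $t$. We require that $\Delta(z_{i,t},z)>|B_t|/20$ for each $z \in \{z_{i,t-1},z_{i,t+1}\}$ that is already defined. By Lemma \ref{l:order} this excludes at most $2(|B_t|/5+3) \le |B_t|/2$ vertices of $B_t$. By (\ref{e:lower}), at least $\eps_{j+1}|B_t|/4$ candidates remain in $E_{j+1}$. In each round the load is at most $4\lambda\eps_j/\eps_{j+1}=4/\lambda^2$, so Lemma \ref{l:sdr} applies.

For $l_i \le t<r_i$, call $(x,y)=(z_{i,t},z_{i,t+1})$ a {\em step at $t$}, and call $s=|B_t|$ its {\em size}. Both $x$ and $y$ lie in $E_{\le j+1} \cap \widehat{B}_t$. Each vertex is the first member of at most one step and the second member of at most one step. Since $r_i \ge l_i+2$, one of $x,y$ was chosen after the other was defined, and therefore $\Delta(x,y)>s/40$ by Lemma \ref{l:blocks}.

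If $x \to y$, the step is already an edge. Otherwise $y \to x$ is backward, and we need a middle vertex. By Lemmas \ref{l:order} and \ref{l:blocks}, $|I(x,y) \setminus H_t| \ge s/80-4s/\lambda \ge s/100$. So the set
$$
S(x,y)=(I(x,y) \setminus H_t) \cap E_{j+2}
$$
has at least $\eps_{j+2}s/200$ elements. It remains to find distinct representatives of these sets.

Fix a vertex $w$ and a size $s$. We claim that $w \in S(x,y)$ for only $O(\eps_{j+1}s)$ steps of size $s$. We divide these steps into three kinds, according to the position of $w$ relative to $\widehat{B}_t$, where the step is at $t$.

If $w \in \widehat{B}_t$, then $|x-w| \le 10s$. By (\ref{e:upper}) there are $O(\eps_{j+1}s)$ possibilities for $x$.

Consider next the steps for which $w$ lies to the right of $\widehat{B}_t$, and let $u$ be the largest $t$ occurring among them. Since $w \notin H_u$, it has fewer than $2s/\lambda$ out-neighbors to the left of $\widehat{B}_u$. Hence the set $N^+(w) \cap [1,\max \widehat{B}_u]$ has at most $11s$ elements. It belongs to $\mathcal{F}$, and it contains the second member $y$ of every step under consideration. By (\ref{e:upper}) there are $O(\eps_{j+1}s)$ such steps.

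The steps for which $w$ lies to the left of $\widehat{B}_t$ are counted symmetrically, using the smallest $t$ and the first members $x \in N^-(w)$. This proves the claim.

There are at most $\log n$ sizes, so the sets $S(x,y)$ have load $O(\eps_{j+1}\log n/\eps_{j+2})=O(\log n/\lambda^3)$. Lemma \ref{l:sdr} completes the proof.
\end{proof}

We now remove the assumption that a suitable order of the paths is given. Here we use the edges of $M$ to pass through each large block many times.

\begin{lemma}\label{l:link}
Let $j \le 11$, and let $\mathcal{Q}$ be a family of vertex-disjoint paths that avoid $E_{j+1} \cup \cdots \cup E_{j+5}$. Suppose that for each path there is a cell $C$ with $|C|>\sigma$ such that both its ends lie in $C \cap E_{\le j}$. Then we can compute a path that contains every member of $\mathcal{Q}$ as a subpath, and whose other vertices lie in $E_{j+1} \cup \cdots \cup E_{j+5}$.
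\end{lemma}
\begin{proof}
If $\mathcal{Q}$ is empty we return the empty path. Call a member of $\mathcal{Q}$ {\em local} if its cell is short. Call a path {\em descending} if it starts in $B_r$ and ends in $B_l$ with $l \le r-2$, and call $[l,r]$ its {\em span}.

We first extend each non-local member to a descending path. Suppose that it goes from $a$ to $b$ and that its cell is a left cell. Let $B_i$ be the even block given by Lemma \ref{l:cells}, and append a vertex of $N^+(b) \cap B_i \cap E_{j+1}$. For a right cell, prepend a vertex of $N^-(a) \cap B_i \cap E_{j+1}$, where $B_i$ is given by the symmetric statement. By (\ref{e:lower}) there are at least $\eps_{j+1}|B_i|/4$ candidates. A path that requests a vertex from $B_i$ has an end in one of $B_{i-3},\ldots,B_{i+3}$, so by Lemma \ref{l:blocks} and (\ref{e:upper}) there are $O(\eps_j|B_i|)$ such paths. The load is $O(\lambda^{-3})$, and Lemma \ref{l:sdr} makes the added vertices distinct.

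Let $\mathcal{D}$ consist of the extended paths, together with all edges of $M$ within $E_{j+2} \cup E_{j+3}$ that are descending paths. The members of $\mathcal{D}$ and the local paths are pairwise vertex-disjoint. We claim that for every $t$,
\begin{equation}\label{e:span}
\textrm{the number of members of $\mathcal{D}$ whose span contains $t$ is } O(\eps_{j+3}|B_t|)\;.
\end{equation}
Put $s=|B_t|$. By (\ref{e:upper}), only $O(\eps_{j+3}s)$ members have an end at most $60s$ positions away from $B_t$. Every other member whose span contains $t$ starts to the right of $\widehat{B}_t$ and ends to its left. By the third part of Lemma \ref{l:blocks} and (\ref{e:upper}), only $O(\eps_{j+3}s)$ of these are edges of $M$.

Consider such a member that comes from a left cell. Let $a$ be its first vertex and let $B_l$ be the block in which it ends, so that $l$ is even. The blocks $B_l,\ldots,B_{t-1}$ contain at least $60s$ vertices. Each odd block is at most twice as large as its predecessor, so the even ones contain at least $20s$ vertices. By Lemma \ref{l:cells}, $a$ beats more than $10s$ of them, and at most $5s$ of those lie in $\widehat{B}_t$. Hence $a \in H_t$. Symmetrically, if the member comes from a right cell, then its last vertex is in $H_t$. Since $|H_t \cap E_{\le j}| \le 4\eps_js$ by (\ref{e:upper}), this proves (\ref{e:span}).

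Next we assign each local path to an edge in $\mathcal{D}$. At most $4\eps_j|B_t|$ local paths have their ends in $B_t$, and if there is one then $|B_t|>\sigma$. In that case, by Lemma \ref{l:blocks} and (\ref{e:lower}), each of $E_{j+2}$ and $E_{j+3}$ contains at least
$$
\frac{\eps_{j+2}|B_t|}{2\lambda^2} \ge 4\eps_j|B_t|
$$
edges of $M$ that jump over $B_t^*$. By matching ranks, assign the local paths of $B_t$ to distinct such edges, taken from $E_{j+2}$ if $t$ is even and from $E_{j+3}$ if $t$ is odd. An edge with span $[l,r]$ may receive several local paths. The indices of their blocks are distinct, have the same parity, and lie in $[l+2,r-2]$.

Sort $\mathcal{D}$ as $D_1,\ldots,D_p$, with spans $[l_i,r_i]$, so that $r_1 \le \cdots \le r_p$, and put $r_{p+1}=r_p$. After each $D_i$ list the local paths assigned to it, from left to right. In the resulting list, each path after the first starts at least two blocks to the right of the block in which its predecessor ends. The connections after $D_i$ and before $D_{i+1}$ have their index intervals within $[l_i,r_{i+1}]$, and each index belongs to at most two of them. If $t \in [l_i,r_{i+1}]$, then either $t$ is in the span of $D_i$ or $r_i<t \le r_{i+1}$, and the latter holds for at most one $i$. By (\ref{e:span}), $t$ therefore belongs to $O(\eps_{j+3}|B_t|)$ connection intervals in total, which is at most $\lambda\eps_{j+3}|B_t|$. We finish by applying Lemma \ref{l:connect} with $j+3$ in place of $j$.
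\end{proof}

\section{Hamiltonian paths}

We are now ready to prove Theorem \ref{t:path}. Put
$$
Z=\{w \in V : \mu(w)<\sigma\}\;, \qquad R=E_{\le 6}\;.
$$
By Lemma \ref{l:mu}, each cell contains at most $8\sigma$ vertices of $Z$. A cell that is not contained in $Z$ has more than $\sigma$ vertices, as required in Lemma \ref{l:link}. We construct three paths. The first can absorb vertices of $Z$, the second can absorb vertices of $R \setminus Z$, and the third covers everything else, using $R$ for its connections.

\begin{lemma}\label{l:first}
We can compute a path $P_1$ within $E_{14} \cup E_{15} \cup E_{16}$ such that, given any $W \subseteq Z \setminus V(P_1)$, we can compute a path with vertex set $V(P_1) \cup W$.
\end{lemma}
\begin{proof}
By the second part of Lemma \ref{l:cells}, for every $i$,
\begin{equation}\label{e:ply}
|\{w \in Z : t^-(w) \le i \le t^+(w)\}|=O(\sigma\log n)\;.
\end{equation}
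For each $w \in Z$ with $t^-(w)>0$ choose an in-neighbor $a(w) \in B_{t^-(w)} \cap E_{14}$. For each $w \in Z$ with $t^+(w) \le m$ choose an out-neighbor $b(w) \in B_{t^+(w)} \cap E_{14}$. These exist by (\ref{e:lower}), and they need not be distinct. For each even $t$, take the chosen vertices in $B_t$, or one vertex of $B_t \cap E_{14}$ if none was chosen. By (\ref{e:ply}) and Lemma \ref{l:small} we can compute a path $Q_t$ on exactly these vertices. Lemma \ref{l:connect} with $j=14$ joins $Q_2,Q_4,\ldots$, in this order, into a path $P_1$.

A {\em slot} is a position between consecutive vertices of $P_1$, or before its first vertex, or after its last. For $w \in W$, consider the part of $P_1$ after $a(w)$, or all of $P_1$ if $a(w)$ is undefined. Assign $w$ to the slot just before its first out-neighbor in this part, or to the last slot if there is none. The vertex preceding this slot, if any, beats $w$, and the vertex following it, if any, is beaten by $w$.

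Given a slot, let $i$ be the largest even index such that $Q_i$ has a vertex before the slot, or $0$ if there is none. The slot of $w$ lies after $a(w)$ and before $b(w)$, whenever these are defined. So every $w$ assigned to the given slot satisfies $t^-(w) \le i \le t^+(w)$. By (\ref{e:ply}) and Lemma \ref{l:small}, we can arrange the vertices assigned to each slot into a path, and we insert that path in the slot.
\end{proof}

\begin{lemma}\label{l:second}
We can compute a path $P_2$ within $E_7 \cup \cdots \cup E_{13}$ such that, given any $W \subseteq R \setminus Z$, we can compute a path with vertex set $V(P_2) \cup W$.
\end{lemma}
\begin{proof}
For $w \in R \setminus Z$ we choose distinct vertices $a_w \in A(w) \cap E_7$, and then distinct vertices $b_w \in A(w,a_w) \cap E_8$. In both rounds the candidates for $w$ lie in the cell of $w$, and by (\ref{e:lower}) there are at least $\eps_7\mu(w)/2$ of them. Let $k \ge \sigma$ be a power of two. By Lemma \ref{l:mu} and (\ref{e:upper}), a cell contains at most $64\eps_6k$ vertices $w \in R$ with $k \le \mu(w)<2k$. Summing over $k$, the load is at most $128\eps_6\log n/\eps_7=O(\log n/\lambda^3)$, so Lemma \ref{l:sdr} applies.

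The edges $a_w \to b_w$ are vertex-disjoint, and Lemma \ref{l:link} with $j=8$ links them into a path $P_2$. Since $a_w \to w \to b_w$, each $w \in W$ can be inserted into its own edge.
\end{proof}

\begin{lemma}\label{l:third}
Given any $U \subseteq V \setminus (Z \cup R)$, we can compute a path $P_3$ with $U \subseteq V(P_3) \subseteq U \cup R$.
\end{lemma}
\begin{proof}
For each cell $C$, sort $U \cap C$ by nondecreasing $\mu$ and cut the list into consecutive groups of size $\sigma$, the last of which may be smaller. If $w$ is in the $i$th group, then $(i-1)\sigma<8\mu(w)+3$ by Lemma \ref{l:mu}. As also $\mu(w) \ge \sigma$, we get $\mu(w) \ge i\sigma/10$. In particular, $w$ has at least $i\sigma/10$ in-neighbors and at least $i\sigma/10$ out-neighbors in $C$.

Use Lemma \ref{l:small} to find a Hamiltonian path of each group. Extend it by an in-neighbor of its first vertex and an out-neighbor of its last vertex, both from $C \cap E_1$. By (\ref{e:lower}) the load of these requests is at most
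$$
\sum_{i=1}^{n} 2 \cdot \frac{20}{\eps_1 i\sigma}=O\left(\frac{\log n}{\lambda^{52}}\right)\;,
$$
so Lemma \ref{l:sdr} makes all the added vertices distinct. The extended paths avoid $E_2 \cup \cdots \cup E_6$, and we apply Lemma \ref{l:link} with $j=1$.
\end{proof}

Compute $P_1$ and $P_2$, and apply Lemma \ref{l:third} to $U=V \setminus (V(P_1) \cup V(P_2) \cup Z \cup R)$. The paths $P_1,P_2,P_3$ are vertex-disjoint, and every uncovered vertex lies in $Z \cup R$. Absorb the uncovered vertices of $Z$ into $P_1$ and those of $R \setminus Z$ into $P_2$. The three paths now partition $V$, and two applications of Lemma \ref{l:merge} give a Hamiltonian path. The entire construction consists of a fixed number of stages, each of constant depth and polynomial size. This proves Theorem \ref{t:path}. \qed

\section{Hamiltonian cycles}

We begin with the second assertion of Theorem \ref{t:cycle}.

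\begin{lemma}\label{l:xy}
Given vertices $x,y$ of a tournament, we can compute a path from $x$ to $y$ if one exists.
\end{lemma}
\begin{proof}
By Theorem \ref{t:path} we may relabel the vertices so that $1 \to 2 \to \cdots \to n$. Assume that $y<x$, as otherwise a subpath will do. Represent each edge $r \to l$ with $l<r$ by the real interval $[l,r]$. The strong components are obtained by cutting the Hamiltonian path at the segments $[i,i+1]$ that lie in no interval. If $y$ is reachable from $x$ then they are in the same component. Restricting to it, we may assume that the intervals cover $[1,n]$.

We first thin out this cover. The {\em center} of $[l,r]$ is the unique integer among $l,\ldots,r-1$ that is divisible by the highest power of two. For each center, keep one interval with the smallest left end and one with the largest right end. The kept intervals still cover $[1,n]$. If an interval containing $[i,i+1]$ has a center $c$ that is an odd multiple of $2^e$, then $|i-c|<2^e$, so $i$ and $e$ determine $c$. Hence each point lies in at most $D=4(\lfloor \log n \rfloor+1)$ kept intervals. Discard the kept intervals that are properly contained in other kept intervals, and list the rest from right to left as $J_1,\ldots,J_p$. Both their left ends and their right ends decrease, and consecutive intervals meet.

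For $i<p$, let $f(i)$ be the largest index of an interval that meets $J_i$. All of $J_i,\ldots,J_{f(i)}$ contain the left end of $J_i$, so $i<f(i)<i+D$. Let $g(i)$ be the smaller of $f(i)$ and the least multiple of $D$ exceeding $i$, and put $g(p)=p$. The orbit of $1$ under $g$ visits every multiple of $D$ up to $p$ and ends at $p$. To compute it, we therefore only need the first $D$ iterates of $g$. Put $d=\lceil \sqrt{D}\, \rceil$. The first $d$ iterates of $g$ at any index can be found by testing all of the at most $D^d$ sequences of increments. The first $d$ iterates of $g^d$ can then be found by testing at most $(dD)^d \le n^{O(1)}$ sequences. Composing the two gives what we need.

From the orbit delete every multiple of $D$, other than $p$, whose two neighbors in the orbit index intersecting intervals. No two multiples of $D$ are neighbors, so consecutive remaining intervals still meet. We claim that if $i,i',i''$ are consecutive remaining indices, then $J_i$ and $J_{i''}$ are disjoint. If $i'$ is a multiple of $D$, this holds because $i'$ was not deleted. Otherwise $i'=f(k)$, where $k \ge i$ is its predecessor in the orbit. Then $J_{i''}$ lies strictly to the left of $J_k$, and hence of $J_i$.

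We have obtained a cover $[l_1,r_1],\ldots,[l_q,r_q]$ of $[1,n]$ with $l_i \le r_{i+1}$ and $r_{i+2}<l_i$. Let $a$ be the largest index with $r_a \ge x$, and let $b \ge a$ be the least index with $l_b \le y$. The subpaths of $1 \to \cdots \to n$ on the intervals
$$
[x,r_a]\,,\ [l_a,r_{a+1}]\,,\ \ldots\,,\ [l_{b-1},r_b]\,,\ [l_b,y]
$$
are nonempty and pairwise disjoint (if $a=b$, only the first and last appear). Together with the edges $r_i \to l_i$ for $a \le i \le b$, they form a path from $x$ to $y$.
\end{proof}

Now consider a strong tournament with $n \ge 3$ vertices. Order the vertices by in-degree as in Section 3, and let $v$ be the first and $u$ the last. We can compute a cycle $C$ through $u$ and $v$. Indeed, if $u \to v$ then Lemma \ref{l:order} gives a triangle, and if $v \to u$ then we use Lemma \ref{l:xy}.

Let $A$ be the set of vertices outside $C$ that beat every vertex of $C$. If $A$ is nonempty, compute a Hamiltonian path $P$ of $A$, and let $w$ be its first vertex. The edge $w \to v$ is backward, so Lemma \ref{l:order} gives a vertex $c$ with $v \to c \to w$. We have $c \notin A$ because $v \to c$, and $c \notin V(C)$ because $c \to w$. Insert $c$, followed by $P$, immediately after $v$ on $C$. No outside vertex beats all of the resulting cycle.

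Symmetrically, let $A'$ be the set of outside vertices beaten by every vertex of the current cycle. If $A'$ is nonempty, compute a Hamiltonian path $P'$ of $A'$, and let $w'$ be its last vertex. There is a vertex $c'$ with $w' \to c' \to u$, and it lies neither on the cycle nor in $A'$. Insert $P'$, followed by $c'$, immediately before $u$.

Every outside vertex $w$ now has both an in-neighbor and an out-neighbor on the cycle. So $w \in I(x,y)$ for some edge $x \to y$ of the cycle, and we assign $w$ to one such edge. For all edges in parallel, apply Theorem \ref{t:path} to the vertices assigned to the edge, and insert the resulting path between its ends. We obtain a Hamiltonian cycle, which proves Theorem \ref{t:cycle}. \qed

\medskip
It remains to justify the lower bound used in Corollary \ref{c:main}. It is the usual reduction of majority to sorting.

\begin{proposition}\label{p:hard}
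The majority function reduces, by AND/OR/NOT circuits of constant depth and polynomial size, to finding a Hamiltonian path in a tournament, and also to finding a Hamiltonian cycle in a strong tournament.
\end{proposition}
\begin{proof}
Given bits $x_1,\ldots,x_n$ with $n$ odd, let $i \to j$ if $(x_i,i)$ precedes $(x_j,j)$ lexicographically. This tournament is transitive. If $i$ is the middle vertex of its unique Hamiltonian path, then $x_i$ is the majority value. For cycles, add a vertex $a$ that beats all of $[n]$, a vertex $b$ that is beaten by all of $[n]$, and the edge $b \to a$. The new tournament has a unique Hamiltonian cycle, and $i$ is the vertex $(n+1)/2$ positions after $a$ on it.
\end{proof}

\end{document}
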